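\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,mathpazo,enumerate}
\usepackage{hyperref}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\gc}{\mathrm{gc}}
\newcommand{\bO}{\mathcal{O}}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\sn}{\mathrm{sn}}
\newcommand{\cn}{\mathrm{cn}}
\newcommand{\dn}{\mathrm{dn}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{rhp}{Riemann--Hilbert Problem}[section]
\newenvironment{remark}{\par\smallskip\noindent$\triangleleft$ \textbf{Remark:}}{$\triangleright$\par\smallskip}
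\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\numberwithin{equation}{section}

\begin{document}
\title{A Short Proof of Universality at the Gradient Catastrophe for Sine-Gordon Fluxon Condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lu and Miller described the semiclassical sine-Gordon equation near a gradient catastrophe of librational waves. The first correction to the wave is given by the Hamiltonian of the Painlev\'e-I tritronqu\'ee solution, and each pole of that solution produces a universal localized defect. We give a short proof of both theorems, with the same constants and error terms. The $g$-function and all contours are frozen at the catastrophe point, and the outer parametrix comes from the Lax pair of the pendulum, so that no theta functions appear. No special parametrix is needed near the poles: one calculation describes the solution outside the cores of the defects, and the sine-Gordon equation itself carries the estimate into the cores.
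\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the sine-Gordon equation with a small parameter,
\begin{equation}
\epsilon^2u_{tt}-\epsilon^2u_{xx}+\sin u=0,
\label{eq:sG}
\end{equation}
set in motion by a pure impulse: $u(x,0)=0$ and $\epsilon u_t(x,0)=G(x)$. One may picture a continuum of coupled pendula. If $\|G\|_\infty<2$, the impulse is too weak to turn any of them over, and the solution begins as a slowly modulated librational wave. The Whitham equations governing the modulation are elliptic, and their solution can develop an infinite gradient in finite time.

Lu and Miller \cite{LM} determined what happens near such a gradient catastrophe for the \emph{fluxon condensates} of Buckingham and Miller \cite{BM}, which are exact multi-soliton solutions approximating the initial data. In a neighborhood of size $\epsilon^{4/5}$ the wave acquires a correction of size $\epsilon^{1/5}$, described by the first Painlev\'e equation. In certain smaller neighborhoods, of size $\epsilon$, it is replaced by a rogue wave. Our purpose is to give a much shorter proof of these two theorems.

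\subsection{Fluxon condensates and points of gradient catastrophe}

\begin{assumption}
\label{ass:G}
The function $G$ is even, of Schwartz class, and increasing for $x>0$, with $-2<G(0)<0$. Put $\lmax:=-\tfrac14\ii G(0)$. The phase integral
\begin{equation}
\Psi(\lambda):=\frac14\int_{\{G^2+16\lambda^2>0\}}\sqrt{G(s)^2+16\lambda^2}\,\dd s,\quad \lambda\in[0,\lmax],
\label{eq:Psi}
\end{equation}
extends analytically to a neighborhood of the imaginary segment $[0,\lmax]$, and $-\ii\Psi'>0$ at both endpoints.
\end{assumption}

Differentiation of \eqref{eq:Psi} shows that $-\ii\Psi'>0$ on the rest of the segment too. For $N\in\mathbb{Z}_{>0}$, define $\epsilon=\epsilon_N$ and points $\lambda_j\in[0,\lmax]$ by
\begin{equation}
\Psi(0)=\pi N\epsilon,\qquad \Psi(\lambda_j)=\pi\epsilon(j+\tfrac12),\quad j=0,\dots,N-1.
\label{eq:BS}
\end{equation}
The fluxon condensate $u_N(x,t)$ is the reflectionless solution of \eqref{eq:sG} with eigenvalues $\lambda_j$ and connection coefficients $(-1)^{j+1}$. Its precise definition is recalled in Section~\ref{sec:discrete}.

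We work with a spectral variable $z$ whose square is the variable $w$ of \cite{BM,LM}. Let
\[
E(z):=\tfrac14(z-z^{-1}),\qquad D(z):=\tfrac14(z+z^{-1}),\qquad Q(z):=E(z)x+D(z)t.
\]
Functions of $\lambda$ are regarded as functions of $z$ through $\lambda=E(z)$, and we write $\theta_0:=\Psi\circ E$. Let $\CC_{++}$ be the open first quadrant, and let $P_\infty$ be the arc of the unit circle that starts at $z=1$ and is mapped bijectively by $E$ onto $[0,\lmax]$. On arcs of the unit circle in the right half-plane, the subscripts $+$ and $-$ denote limits from $|z|>1$ and $|z|<1$, that is, from $\re\lambda>0$ and $\re\lambda<0$. The function
\begin{equation}
L:=\frac1\pi\int_{[0,\lmax]}\log\left(\frac{\lambda+s}{\lambda-s}\right)|\dd\Psi(s)|
\label{eq:L}
\end{equation}
is odd, bounded, and analytic for $\lambda\notin[-\lmax,\lmax]$. It is imaginary for real $\lambda$, and $L_+-L_-=2\ii\theta_0$ on $P_\infty$.

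\begin{definition}[Gradient catastrophe on the $t$-axis]
\label{def:gc}
The point $(0,t_\gc)$ is a point of \emph{simple gradient catastrophe} if there are a point $z_0=\ee^{\ii\theta/2}$ with $0<\theta<\pi$, a simple arc $\beta$ from $z_0$ to $1$ with $\beta\setminus\{1\}\subset\CC_{++}\setminus P_\infty$, a real number $\Phi_\gc$, and a function $g$, such that the following conditions hold.
\begin{enumerate}[(i)]
\item $g$ is bounded and analytic in $\CC_+\setminus(\beta\cup-\beta^*)$ with continuous boundary values, $g(-z^*)=g(z)^*$, and $g(z)+g(-z)=0$ for real $z\ne\pm1$.
\item The two boundary values on $\beta$ of $\phi_0:=2\ii t_\gc D+L-\ii\theta_0-2g$ are imaginary, and their sum is $2\ii\Phi_\gc$.
\item On $\beta$, the ratio $\phi_0'(z)^2/(z-z_0)^3$ is bounded and bounded away from zero. The arc $\beta$ meets the ray $z>1$ at an angle in $(0,\tfrac12\pi)$.
\end{enumerate}
\end{definition}

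Let $\Gamma\supset P_\infty$ be the arc of the unit circle from $z_0$ clockwise to $1$. As in \cite{LM}, the domain of analyticity of $\Psi$ must be large enough to contain the contours. We need this in the following form.

\begin{assumption}
\label{ass:large}
The function $\theta_0$ is analytic in a simply connected subdomain $\mathcal{N}$ of the right half-plane that contains $\beta\cup\Gamma$ and is invariant under the inversion $z\mapsto1/z^*$.
\end{assumption}

\begin{remark}
Definition~\ref{def:gc} is \cite[Definitions 3.1 and 3.2]{LM} written in the variable $z$, with $\alpha_\gc=z_0^2$. In that paper $g$ is given by a Cauchy integral subject to two moment conditions, which produce (i) and the sum in (ii). Condition (iii) says that the function $H$ of \cite{LM} has a simple zero at $\alpha_\gc$ and no other zero on $\beta$. The relation $|z_0|=1$ also belongs to the setting of \cite[Sections 1.2 and 3.6]{LM}. It expresses the vanishing of the local wavenumber, which is odd in $x$. We omit two hypotheses of \cite{LM} that we do not use, namely the existence of a gap contour $\gamma$ and a parity condition on $\Psi$ at $\lambda=0$.
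\end{remark}

\subsection{Main results and discussion}

Write $z_0=k'+\ii k$ and $m=m_\gc:=k^2$. The complete elliptic integrals $\KK,\EE$ and the Jacobi functions $\sn,\cn,\dn$ have parameter $m$. Unless another argument is shown, the latter are evaluated at the fast phase
\begin{equation}
S:=\frac{2\KK\nu}{\pi},\qquad \nu:=\frac{\Phi_\gc-\omega_\gc(t-t_\gc)}{\epsilon},\qquad \omega_\gc:=-\frac{\pi}{2\KK}.
\label{eq:S}
\end{equation}
The background wave is the pendulum motion $v(S)\in[-\theta,\theta]$ given by
\begin{equation}
\ee^{\ii v/2}=\dn-\ii k\,\sn,\qquad\text{so that}\qquad v'=-2k\,\cn,\quad v''=-\sin v,\quad v'^2=2(\cos v-\cos\theta).
\label{eq:v}
\end{equation}
Define $\sigma>0$ by $|\phi_0(z)-\ii\Phi_\gc|\sim\tfrac85\sigma^5|z^2-z_0^2|^{5/2}$ as $z\to z_0$, and set
\begin{equation}
\rho:=\frac{\EE/\KK-k'^2}{kk'},\qquad M:=\frac2\sigma\sqrt{\frac{k}{k'}},\qquad a:=-\frac{\sqrt{kk'}}{2\sigma},\qquad b:=-a\rho,\qquad
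\tau:=\frac{\ii ax+b(t-t_\gc)}{\epsilon^{4/5}}.
\label{eq:constants}
\end{equation}
Here $\rho>0$, because $kk'\rho$ is the mean value of $m\,\cn^2$.

The \emph{real tritronqu\'ee} solution $y(\tau)$ of $y''=6y^2+\tau$ is the one with $y\sim-(-\tau/6)^{1/2}$ as $\tau\to\infty$ in $|\arg(-\tau)|<\frac45\pi$. Its Hamiltonian $h:=-\frac12y'^2+2y^3+\tau y$ is meromorphic and satisfies $h'=y$. The poles of $h$ are simple, with residue $-1$.

In both theorems, $(0,t_\gc)$ is a point of simple gradient catastrophe, Assumptions~\ref{ass:G} and~\ref{ass:large} hold, and $N\to\infty$.

\begin{theorem}[First correction; {\cite[Theorem 1.1]{LM}}]
\label{thm:away}
Uniformly for $(x,t)$ such that $\tau$ and $y(\tau)$ are bounded,
\begin{equation}
\ee^{\ii u_N(x,t)/2}=(\dn-\ii k\,\sn)\left(1+\ii M\epsilon^{1/5}\re\{h(\tau)\}\,\cn\right)+\bO(\epsilon^{2/5}).
\label{eq:away}
\end{equation}
\end{theorem}

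The real and imaginary parts of \eqref{eq:away} are the formul\ae\ for $\cos(\frac12u_N)$ and $\sin(\frac12u_N)$ in \cite{LM}. To describe the defects, we use Jacobi's zeta function $Z(S):=\int_0^S(\dn^2s-\EE/\KK)\,\dd s$, which is odd and $2\KK$-periodic. For $\zeta\in\CC$ put
\begin{equation}
\Delta(\zeta,S):=(\zeta-\ii k\,\cn)(\zeta^*-\ii k\,\cn)+\ee^{\ii v}=|\zeta|^2+\dn^2-m-2\ii k(\cn\,\re\zeta+\sn\,\dn).
\label{eq:Delta}
\end{equation}

\begin{lemma}
\label{lem:defect}
The function $\Delta$ takes no values in $(-\infty,0]$. For every $S_0\in\mathbb{R}$, the function
\begin{equation}
U(X,T;S_0):=v(S)-4\arg\Delta\bigl(kk'(\ii X-\rho T)-Z(S),S\bigr),\qquad S=S_0+T,
\label{eq:U}
\end{equation}
is a smooth solution of $U_{TT}-U_{XX}+\sin U=0$ on $\mathbb{R}^2$.
\end{lemma}

The proof is a direct calculation, given in Appendix~\ref{app:defect}.

\begin{theorem}[Limiting solution near a pole; {\cite[Theorem 1.2]{LM}}]
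\label{thm:near}
Let $\tau_\mathrm{p}$ be a pole of $y$, let $(x_\mathrm{p},t_\mathrm{p})$ be the point at which $\tau=\tau_\mathrm{p}$, and let $S_\mathrm{p}$ be the value of $S$ there. Uniformly for bounded $(X,T)$,
\begin{equation}
\ee^{\ii u_N(x_\mathrm{p}+\epsilon X,\,t_\mathrm{p}+\epsilon T)/2}=\ee^{\ii U(X,T;S_\mathrm{p})/2}+\bO(\epsilon^{1/5}).
\label{eq:near}
\end{equation}
\end{theorem}

\begin{remark}
The solution \eqref{eq:U} is the defect $U(X,T;m,\Omega)$ of \cite{LM} with $S_0=2\KK\Omega/\pi$. Indeed, their periodic function $\mathrm{p}$ satisfies
\[
(1-m)\mathrm{p}(S)=\int_0^{S+\KK}\left(\frac{\EE}{\KK}-\frac{k'^2}{\dn^2s}\right)\dd s=-Z(S),
\]
because $k'/\dn\,s=\dn(s-\KK)$. Their functions $q$ and $r$ are therefore given by $\Delta=-4kk'(r-\ii q)$, and their rotation matrix acts on $\ee^{\ii v/2}$ as multiplication by $(r+\ii q)/(r-\ii q)=\Delta^*/\Delta$.
\end{remark}

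\subsection{Context and relation to earlier work}

Dubrovin, Grava, and Klein \cite{DGK} conjectured that the tritronqu\'ee solution governs the gradient catastrophe for the focusing nonlinear Schr\"odinger equation. Bertola and Tovbis \cite{BT} proved this and found Peregrine breathers at the poles. The paper \cite{LM} extends their analysis to a background of genus one, and it contains the only earlier proof of Theorems~\ref{thm:away} and~\ref{thm:near} that we know. Pelinovsky and White \cite{PW} later constructed rogue waves on a librational background by Darboux transformations, without addressing the semiclassical limit.

We keep the general plan of \cite{BT,LM}, which is the Deift--Zhou steepest descent method with a Painlev\'e-I parametrix. From \cite{LM} we also take the idea of modeling the error by a rational matrix. The removal of the eigenvalues by two interpolants, and the functions $Y_N$ and $T_N$ below, come from \cite{Miller,BM}. Freezing the endpoints at their critical values is an established device \cite{CG,CK,DK}, and a perturbatively corrected local coordinate was used by Bleher and Its \cite{BI}. The expression of squared eigenfunctions at a branch point in terms of the background wave is the basis of the method in \cite{PW}.

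\subsection{Outline of the paper and comparison of techniques}

Section~\ref{sec:RHP} defines the condensate, Section~\ref{sec:descent} carries out the steepest descent analysis away from $z_0$, and Sections~\ref{sec:away} and~\ref{sec:near} prove the two theorems. Three changes account for the reduction in length.

First, \cite{LM} constructs a modified $g$-function with a moving endpoint, together with an exact normal form for the exponent, by solving a differential equation in a Banach space. We keep $z_0$ fixed and match the exponents only approximately, on one circle, by the explicit formula \eqref{eq:Wtilde}.

Second, the constants in \cite{LM} are extracted from a theta-function parametrix through long chains of identities. We define the outer parametrix by a linear differential equation in $S$, from which the required quantities can be read off (Lemma~\ref{lem:e}).

Third, near a pole \cite{LM} needs a second inner parametrix built by a Schlesinger transformation, a vanishing lemma, and a dressing argument. We observe that the first parametrix remains useful until the distance from $\tau$ to the pole is a large multiple of $\epsilon^{1/5}$. What is left is a bounded set in the $(X,T)$-plane. Since \eqref{eq:sG} is hyperbolic, Gronwall's inequality takes care of it.

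No result of \cite{LM} is used. Apart from classical analysis, we quote three facts: the solvability of the problem that defines $u_N$ (Section~\ref{sec:discrete}), the canonical solutions and Stokes multipliers attached to $y$ (Section~\ref{sec:PI}), and the small-norm theorem (Section~\ref{sec:error}).

\subsection{Notation}

The Pauli matrices are $\sigma_1,\sigma_2,\sigma_3$, and $\sigma_\pm:=\frac12(\sigma_1\pm\ii\sigma_2)$. We set $\mathbf{M}:=(\sigma_1+\sigma_3)/\sqrt2$, so that $\mathbf{M}^2=\Id$ and $\sigma_1\mathbf{M}=\mathbf{M}\sigma_3$. An asterisk denotes entrywise complex conjugation. For a column vector $\mathbf{e}$ we write $\mathbf{e}^\perp:=[-e_2,e_1]$. We call a matrix function $\mathbf{F}$ \emph{symmetric} if
\[
\mathbf{F}(-z)=\sigma_2\mathbf{F}(z)\sigma_2\qquad\text{and}\qquad\mathbf{F}(-z^*)=\mathbf{F}(z)^*.
\]
Such a function is determined by its values in $\CC_{++}$, so we describe regions and jumps only in the closure of that quadrant.

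\section{The Riemann--Hilbert Problem for the Condensate}
\label{sec:RHP}

\subsection{The discrete problem}
\label{sec:discrete}

Let $\Pi:=\prod_{j=0}^{N-1}(\lambda+\lambda_j)/(\lambda-\lambda_j)$.

\begin{rhp}[Fluxon condensate]
\label{rhp:H}
Find a $2\times2$ matrix function $\mathbf{H}(z)$, with columns $\mathbf{H}^{(1)}$ and $\mathbf{H}^{(2)}$, that has the following properties.
\begin{itemize}
\item[]\textbf{Analyticity:} $\mathbf{H}$ is rational, with poles only where $E(z)=\pm\lambda_j$, and $\mathbf{H}(-z)=\sigma_2\mathbf{H}(z)\sigma_2$.
\item[]\textbf{Singularities:} The vectors $\mathbf{a}:=\ee^{-\ii Q/\epsilon}\Pi^{-1}\mathbf{H}^{(1)}$ and $\mathbf{b}:=\ee^{\ii Q/\epsilon}\mathbf{H}^{(2)}$ are analytic in $\CC_+$, and
\begin{equation}
\mathbf{a}+(-1)^j\mathbf{b}=\mathbf{0}\quad\text{wherever }E(z)=\lambda_j.
\label{eq:residue}
\end{equation}
\item[]\textbf{Normalization:} $\mathbf{H}(\infty)=\Id$.
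\end{itemize}
\end{rhp}

This is \cite[Riemann--Hilbert Problem 2.1]{BM} in the variable $z$. For all real $(x,t)$ it has a unique solution, which is symmetric and has unit determinant. The condensate is defined modulo $4\pi$ by
\begin{equation}
\mathbf{H}(0)=\ee^{-\ii u_N\sigma_2/2},
\label{eq:uN}
\end{equation}
and it is a smooth real solution of \eqref{eq:sG}; see \cite[Section 2 and Proposition 2.1]{BM}.

\subsection{Interpolants and the Blaschke product}

The signs in \eqref{eq:residue} have two natural interpolants,
\begin{equation}
\eta_\pm:=\mp\ii\ee^{\pm\ii\theta_0/\epsilon},\qquad \eta_+\eta_-=1,\qquad \eta_\pm=(-1)^j\ \text{ at }\lambda=\lambda_j.
\label{eq:eta}
\end{equation}
Near $[0,\lmax]$ we have $|\eta_\pm|<1$ for $\pm\re\lambda>0$. Let $\log\Pi$ be the branch that is cut on $[-\lmax,\lmax]$ and vanishes at $\lambda=\infty$. Define
\begin{equation}
\log Y_N:=\log\Pi-L/\epsilon,\qquad \log T_N:=\log Y_N+\log(1-\eta_\pm^2)\quad\text{for }\pm\re\lambda>0,
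\label{eq:YT}
\end{equation}
the second of these near $[0,\lmax]$ and with the principal logarithm. Fractional powers of $\Pi$, $Y_N$, $T_N$, and $1-\eta_\pm^2$ always refer to these logarithms. Let $\DD_1$ be the component containing $z=1$ of $\{|E(z)|<\delta\}$, where $\delta>0$ is small and fixed.

Parts (a) and (b) of the next lemma are versions of \cite[Proposition 3.1]{BM}.

\begin{lemma}
\label{lem:YT}
\textup{(a)} $\log Y_N=\bO(\epsilon)$ uniformly for $\lambda$ bounded away from $[-\lmax,\lmax]$.
\textup{(b)} $\log T_N$ is analytic in $\DD_1\cap\CC_+$, and it is $\bO(\epsilon)$ on $\partial\DD_1\cap\CC_+$.
\textup{(c)} $|Y_N|^{-1}\le\exp(\bO(\epsilon^{-1/2}))$ uniformly in $\CC_+$.
\end{lemma}

\begin{proof}
The map $\Psi$ is conformal near $[0,\lmax]$. Let $\mathcal{L}$ be the preimage of a thin open rhombus with long diagonal $[0,\Psi(0)]$. In $\mathcal{L}$ we have $T_N=2\Pi\cos(\Psi/\epsilon)\ee^{-(L\mp\ii\Psi)/\epsilon}$. The exponent has no jump, and the zeros of the cosine are exactly the poles of $\Pi$. Hence $T_N$ is analytic and nonzero in $\mathcal{L}$. The two logarithms of $T_N$ in \eqref{eq:YT} have the same limit at $\lmax$, so they continue each other.

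Consider the odd function of $\lambda$ that equals $\log T_N$ in $\mathcal{L}$ and $\log Y_N$ outside $\pm\mathcal{L}$. It is bounded, it vanishes at infinity, and its jump on $\partial\mathcal{L}$ is $\log(1-\eta_\pm^2)$. It therefore equals
\begin{equation}
\frac1{2\pi\ii}\oint_{\partial\mathcal{L}}\log(1-\eta_\pm(s)^2)\left(\frac1{s-\lambda}-\frac1{s+\lambda}\right)\dd s.
\label{eq:Cauchy}
\end{equation}
By \eqref{eq:BS}, on each edge $-\eta_\pm^2=\ee^{-cr/\epsilon}$, where $c$ is a constant with $\re c>0$ and $r$ is the distance from $\Psi(s)$ to $\{0,\Psi(0)\}$. The density in \eqref{eq:Cauchy} is thus continuous and bounded, its $L^1$ norm is $\bO(\epsilon)$, and its derivative is $\bO(\epsilon^{-1})$.

It follows that \eqref{eq:Cauchy} is $\bO(\epsilon)$ away from $\pm\partial\mathcal{L}$. This proves (a), since the rhombus can be made arbitrarily thin. It also proves (b) near the imaginary $\lambda$-axis. On the rest of the half-circle, (b) follows from (a) because $\eta_\pm$ is exponentially small there. Finally, the density has H\"older-$\frac12$ norm $\bO(\epsilon^{-1/2})$, so \eqref{eq:Cauchy} is $\bO(\epsilon^{-1/2})$ everywhere. Since $|Y_N|^{-1}\le2|T_N|^{-1}$ in $\mathcal{L}$, this proves (c).
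\end{proof}

\section{Steepest Descent Analysis with a Frozen $g$-Function}
\label{sec:descent}

From now on $\tau$ lies in a fixed bounded set, so that $|x|+|t-t_\gc|=\bO(\epsilon^{4/5})$. All estimates are uniform for such $(x,t)$.

\subsection{The exponent at the catastrophe point}

We first move the cut of $\phi_0$ from $\beta$ to $\Gamma$. Let $r_\beta$ and $r_\Gamma$ be the branches of $((z-z_0)/(z-1))^{1/2}$ that tend to $1$ at infinity and are cut on $\beta$ and on $\Gamma$, respectively. Set
\[
\phi_\gc:=\ii\Phi_\gc+\frac{r_\Gamma}{r_\beta}(\phi_0-\ii\Phi_\gc),\qquad \chi_\gc:=\phi_\gc+\ii\theta_0.
\]
By (ii), these functions have no jump on $\beta$. The ratio $r_\Gamma/r_\beta$ takes the values $\pm1$. It equals $1$ in the unbounded component of $\CC\setminus(\beta\cup\Gamma)$, where $\chi_\gc=2\ii t_\gc D+L-2g$. Hence $\chi_\gc$ extends analytically to $\CC_+\setminus(\Gamma\cup-\Gamma^*)$, with $\chi_\gc(-z^*)=\chi_\gc(z)^*$, and it is imaginary on $\mathbb{R}$. Because $\beta$ avoids $P_\infty$ and reaches $1$ from $|z|>1$, the ratio is $1$ on the inner side of $P_\infty$ and $-1$ on the outer side. Therefore
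\begin{equation}
\chi_{\gc+}+\chi_{\gc-}+L_+-L_-=2\ii\Phi_\gc+2\ii\theta_0\quad\text{on }\Gamma.
\label{eq:chi-jump}
\end{equation}

\begin{lemma}
\label{lem:signs}
\begin{enumerate}[\upshape(a)]
\item The real parts of $\chi_\gc$, $\ii\theta_0$, and $\phi_\gc$ change sign under $z\mapsto1/z^*$.
\item Away from the endpoints, $\beta$ lies in $|z|>1$, $\re\chi_{\gc+}<0$ on $\Gamma$, and $\re\phi_\gc>0$ immediately beyond $\beta$, on the side facing away from $\Gamma$.
\item Let $z\neq1$ be near $1$, with $|z|\ge1$ and $\im z\ge0$. Then $\re(\chi_\gc+\ii\theta_0)<0$, where on $\Gamma$ we take the outer boundary value. Also $\re\phi_\gc>0$ if $z$ lies below $\beta$.
\item There is a conformal map $W$ near $z_0$, positive on $\Gamma\setminus\{z_0\}$, with $W(z_0)=0$, $|W'(z_0)|=2\sigma^2$, and
\begin{equation}
\tfrac12(\ii\Phi_\gc-\phi_\gc)=\tfrac45W^{5/2},\qquad0<\arg W<2\pi.
\label{eq:W}
\end{equation}
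Near $z_0$, the arc $\beta$ is the curve $\arg W=\frac15\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $\theta_0$ is real on $P_\infty$, we have $\theta_0(1/z^*)=\theta_0(z)^*$. The function $\re\chi_\gc(z)+\re\chi_\gc(1/z^*)$ is harmonic in $\CC_+\setminus(\Gamma\cup-\Gamma^*)$. It is bounded, because $D(1/z^*)=D(z)^*$. It vanishes on $\mathbb{R}$ and, by \eqref{eq:chi-jump}, on both sides of the cuts. Hence it vanishes identically.

(b) Let $\tilde\beta$ be the image of $\beta$ under inversion. By (a), the zero set of $\re\phi_0=\pm\re\phi_\gc$ is invariant under inversion. By (iii), this set coincides with $\beta$ near each interior point of $\beta$, and therefore with $\tilde\beta$ near each interior point of $\tilde\beta$. So the interior points of $\beta$ that lie on $\tilde\beta$ form an open and closed subset of the open arc. This subset contains no points near $1$, so it is empty. In particular the open arc $\beta$ does not meet the unit circle, and $\beta\cup\tilde\beta$ is a Jordan curve surrounding the open arc $\Gamma$.

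The function $\re\phi_0$ vanishes on this curve. Inside the curve it is nonconstant, and it is superharmonic by \eqref{eq:L}. Hence it is positive there. Between $\Gamma$ and $\beta$, and on the outer side of $\Gamma$, we thus have $\re\phi_\gc=-\re\phi_0<0$. The sign changes across $\beta$ because $\phi_\gc'\ne0$ there. Finally, $\re\chi_{\gc+}=\re\phi_{\gc+}$ on $\Gamma$.

(c) Near $1$, \eqref{eq:chi-jump} shows that $\chi_\gc$ continues from $|z|>1$ through $\Gamma$ as $2\ii\Phi_\gc-\chi_\gc$. The continued function is bounded, and it is imaginary on $\mathbb{R}$. It is therefore analytic at $1$, with derivative $\ii c_1$ for some real $c_1$. Also $c_0:=-\ii\theta_0'(1)>0$. Hence, for $z=1+r\ee^{\ii\varphi}$,
\[
\re(\chi_\gc\mp\ii\theta_0)=r(\pm c_0\cos\varphi-c_1\sin\varphi)+\bO(r^2).
\]
With the upper signs this vanishes on $\beta$, so the angle condition in (iii) gives $c_1>0$. Both claims follow.

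(d) By (ii) and (iii), $(\phi_\gc-\ii\Phi_\gc)^2$ is analytic at $z_0$, with a zero of order five. Near $z_0$, part (a) shows that the boundary values of $\phi_\gc-\ii\Phi_\gc$ on $\Gamma$ are negative conjugates of each other, and \eqref{eq:chi-jump} shows that they are negatives of each other. So they are real, and the outer one is negative by (b). We take for $W$ the fifth root of $\frac{25}{64}(\phi_\gc-\ii\Phi_\gc)^2$ that is positive on $\Gamma$. The outer side of $\Gamma$ is then $\arg W=0$. By the proof of (b), $\beta$ is the first zero level curve of $\re W^{5/2}$ on that side.
\end{proof}

\subsection{The outer parametrix}

Let $R:=(E^2+m/4)^{1/2}$ and $\mu:=\bigl((E-\ii k/2)/(E+\ii k/2)\bigr)^{1/4}$, with $R\sim E$ and $\mu\to1$ as $E\to\infty$. Both are cut where $E\in[-\ii k/2,\ii k/2]$, that is, on the two arcs $\pm(\Gamma\cup\Gamma^*)$. On $\Gamma\cup\Gamma^*$ we have $R_+=-R_->0$ and $\mu_+=-\ii\mu_-$. We record that
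\begin{equation}
zE'=D,\qquad zD'=E,\qquad E(z_0)=\tfrac12\ii k,\qquad D(z_0)=\tfrac12k'.
\label{eq:ED}
\end{equation}
Define
\[
F(z):=\int_\ii^z\frac{4E(s)^2+1-\EE/\KK}{4R(s)}\,\frac{\dd s}{s}.
\]

\begin{lemma}
\label{lem:F}
The function $F$ is single-valued off the cuts and odd, $F(z^*)=F(z)^*$, and $F-D$ is analytic and vanishes at $0$ and $\infty$. On $\Gamma\cup\Gamma^*$ we have $F_++F_-=2F(z_0)=\pi/(2\KK)$. The function $f:=(F-F(z_0))/R$ is analytic at $z_0$, and $f(z_0)=\ii\rho$.
\end{lemma}

\begin{proof}
The differential $\dd(F-D)=\bO(1/E)\,\dd z/z$ is holomorphic at $0$ and $\infty$. For $z=\ee^{\ii\varphi}$ we have $E=\frac12\ii\sin\varphi$. The substitution $\sin\varphi=k\,\sn\,s$ shows that the period of $\dd F$ around either cut is a multiple of $\int_{-\KK}^{\KK}(\dn^2s-\EE/\KK)\,\dd s=0$. So $F$ is single-valued.

Next, $\dd F$ changes sign under $z\mapsto-1/z$ and under $z\mapsto-z$. The first map fixes $\pm\ii$, so $F(-\ii)=0$. Both symmetries follow, and the odd function $F-D$ vanishes at $0$ and $\infty$.

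The sum $F_++F_-$ is constant on the cut, because $R_+=-R_-$. Let $\KK'$ and $\EE'$ be the complete integrals with parameter $1-m$. The substitution $\sin\varphi=\dn(s;1-m)$ and Legendre's relation give
\[
F(z_0)=-\frac12\int_{\theta/2}^{\pi/2}\frac{1-\EE/\KK-\sin^2\varphi}{\sqrt{\sin^2\varphi-m}}\,\dd\varphi=\frac12\left(\EE'-\KK'+\frac{\EE\KK'}{\KK}\right)=\frac{\pi}{4\KK}.
\]
Finally, $f$ is bounded and has no jump near $z_0$. By \eqref{eq:ED}, its value there is $\dd F/\dd R=(4E^2+1-\EE/\KK)/(4ED)=\ii\rho$.
\end{proof}

The Lax matrices of the pendulum motion $v(S)$ are
\begin{equation}
\mathbf{A}:=\tfrac14\left(z\sigma_3-z^{-1}\ee^{-\ii v\sigma_2}\sigma_3+v'\sigma_2\right),\qquad
\mathbf{B}:=\tfrac14\left(z\sigma_3+z^{-1}\ee^{-\ii v\sigma_2}\sigma_3+v'\sigma_2\right).
\label{eq:AB}
\end{equation}
From \eqref{eq:v} one checks that
\begin{equation}
\mathbf{A}_S=-\ii[\mathbf{B},\mathbf{A}],\qquad\mathbf{A}^2=R^2\Id,\qquad
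\mathbf{A}|_{S=0}=E\sigma_3-\tfrac12k\sigma_2=R\,\mu^{\sigma_1}\sigma_3\mu^{-\sigma_1}.
\label{eq:Lax}
\end{equation}
Let $\mathbf{G}(z;S)$ solve $\mathbf{G}_S=-\ii\mathbf{B}\mathbf{G}$ with $\mathbf{G}(z;0)=\Id$. It is analytic for $z\neq0,\infty$. Our outer parametrix is
\begin{equation}
\mathbf{Y}(z;S):=\mathbf{G}(z;S)\,\mu(z)^{\sigma_1}\,\ee^{\ii SF(z)\sigma_3}.
\label{eq:Y}
\end{equation}

\begin{lemma}
\label{lem:Y}
The matrix $\mathbf{Y}$ is symmetric, has unit determinant, and is analytic on the Riemann sphere off the cuts. It satisfies
\[
\mathbf{Y}(\infty)=\Id,\qquad\mathbf{Y}(0)=\ee^{-\ii v\sigma_2/2},\qquad\mathbf{Y}_+=\mathbf{Y}_-(-\ii\sigma_1)\ee^{\ii\nu\sigma_3}\ \text{ on }\Gamma.
\]
Outside any neighborhood of the four branch points it is bounded uniformly for $S\in\mathbb{R}$.
\end{lemma}

\begin{proof}
Each factor in \eqref{eq:Y} is symmetric and has unit determinant. The jump follows from $\mu_+=-\ii\mu_-$ and $S(F_++F_-)=\nu$. By \eqref{eq:Lax} we have $\mathbf{A}\mathbf{Y}=R\mathbf{Y}\sigma_3$ for all $S$, and hence
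\begin{equation}
\mathbf{Y}_S=-\ii\left(\mathbf{B}-\frac FR\mathbf{A}\right)\mathbf{Y},\qquad\mathbf{Y}(z;0)=\mu^{\sigma_1}.
\label{eq:Y-ODE}
\end{equation}
Now $F/R=1+\bO(z^{-2})$ at $\infty$, and $F/R=-1+\bO(z^2)$ at $0$. So $\mathbf{B}-(F/R)\mathbf{A}$ is analytic at these points, with values $\mathbf{0}$ and $\frac12v'\sigma_2$ respectively. This gives the analyticity and the values of $\mathbf{Y}$ there. Finally, $\mathbf{Y}(z;S+4\KK)\mathbf{Y}(z;S)^{-1}$ has no jumps and at worst inverse square-root singularities, so it equals $\Id$ by Liouville's theorem. The uniform bound follows from this periodicity.
\end{proof}

\subsection{Removal of poles and opening of lenses}

We restore the dependence on $(x,t)$ by setting
\begin{equation}
\chi:=\chi_\gc+2\ii\bigl(xR+(t-t_\gc)F\bigr),\qquad\phi:=\chi-\ii\theta_0.
\label{eq:chi}
\end{equation}
Then $\chi$ is imaginary on $\mathbb{R}$. By Lemma~\ref{lem:F}, it satisfies \eqref{eq:chi-jump} with $\epsilon\nu$ in place of $\Phi_\gc$. On compact sets not containing $0$ we have $\chi-\chi_\gc=\bO(\epsilon^{4/5})$, so the strict inequalities of Lemma~\ref{lem:signs} persist on compact arcs that avoid $z_0$ and $1$.

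Let $\DD_0:=\{|W|<\delta\}$, with $\delta$ so small that the closure of $\DD_0$ lies in $\mathcal{N}\cap\CC_{++}$ and avoids $P_\infty$ and $\overline{\DD_1}$. Using Lemma~\ref{lem:signs}, choose a smooth arc $\ell_+$ in $\mathcal{N}\cap\CC_{++}$ from $z_0$ to $1$ that runs just beyond $\beta$, where $\re\phi_\gc>0$. We take it to coincide with $\arg W=\frac25\pi$ in $\DD_0$ and to cross $\partial\DD_1$ once, transversally. Let $\Lambda_+$ be the region between $\Gamma$ and $\ell_+$, and let $\ell_-$ and $\Lambda_-$ be the images of $\ell_+$ and $\Lambda_+$ under inversion. None of these sets depends on $x$, $t$, or $\epsilon$.

In $\CC_{++}$ define
\begin{equation}
\mathbf{J}:=\mathbf{H}\ee^{-\ii Q\sigma_3/\epsilon}\Pi^{-\sigma_3/2}=\Pi^{1/2}[\mathbf{a},\mathbf{b}],\qquad
\mathbf{O}:=\mathbf{J}\mathbf{K}\ee^{\chi\sigma_3/(2\epsilon)},
\label{eq:O}
\end{equation}
where
\begin{equation}
\mathbf{K}:=\begin{cases}
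(\Id+\eta_\pm\sigma_\pm)Y_N^{\mp\sigma_3/2},&z\in\Lambda_\pm\setminus\DD_1,\\
(\Id+\eta_\pm\sigma_1)(1-\eta_\pm^2)^{-1/2},&z\in\DD_1,\ \pm(|z|-1)>0,\\
\Id,&\text{otherwise.}
\end{cases}
\label{eq:K}
\end{equation}
Extend $\mathbf{O}$ to the other quadrants as a symmetric function.

\begin{proposition}
\label{prop:O}
For each $N$, the matrix $\mathbf{O}$ is bounded. It is analytic on the Riemann sphere off $\Gamma$, $\ell_\pm\setminus\DD_1$, $\partial\DD_1$, $\mathbb{R}\cap\DD_1$, and their reflections in the axes. Moreover $\mathbf{O}(\infty)=\Id$ and $\mathbf{O}(0)=\mathbf{H}(0)$. Outside $\DD_0$ and its reflections, all jump matrices of $\mathbf{O}\mathbf{Y}^{-1}$ are $\Id+\bO(\epsilon)$.
\end{proposition}

\begin{proof}
Where $\mathbf{K}=\Id$, the function $\chi-2\ii Q$ is bounded, real on $\ii\mathbb{R}$, and imaginary on $\mathbb{R}$. By reflection it extends to an odd analytic function, which vanishes at $0$ and $\infty$. Thus $\mathbf{O}$ is analytic in this region and has the stated values. In the other regions, with $\mathbf{c}:=\Pi(\mathbf{a}+\eta_-\mathbf{b})$, we have
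\begin{equation}
\mathbf{J}\mathbf{K}=\begin{cases}
[\mathbf{a},\eta_+\mathbf{c}]\,\ee^{L\sigma_3/(2\epsilon)},&z\in\Lambda_+\setminus\DD_1,\\
[\mathbf{c},\mathbf{b}]\,\ee^{-L\sigma_3/(2\epsilon)},&z\in\Lambda_-\setminus\DD_1,\\
T_N^{1/2}\ee^{L/(2\epsilon)}[\mathbf{a},\mathbf{b}](\Id+\eta_\pm\sigma_1)(1-\eta_\pm^2)^{-1},&z\in\DD_1,\ \pm(|z|-1)>0.
\end{cases}
\label{eq:JK}
\end{equation}
By \eqref{eq:residue} and \eqref{eq:eta}, none of these expressions has a pole. Hence $\mathbf{O}$ is bounded.

By Lemma~\ref{lem:Y}, it remains to show that the jump matrices of $\mathbf{O}$ and $\mathbf{Y}$ differ by $\bO(\epsilon)$ outside $\DD_0$. There are four cases.

\emph{The arc $\Gamma$ outside $\DD_0\cup\DD_1$.} From \eqref{eq:JK}, \eqref{eq:chi-jump}, and $\mathbf{a}=\Pi^{-1}\mathbf{c}-\eta_-\mathbf{b}$,
\[
\mathbf{O}_+=\mathbf{O}_-\begin{bmatrix}\Pi^{-1}\ee^{(L_++L_-+\chi_+-\chi_-)/(2\epsilon)}&-\ii\ee^{-\ii\nu}\\-\ii\ee^{\ii\nu}&0\end{bmatrix}.
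\]
The first entry has modulus $|Y_N|^{-1}\ee^{\re\chi_+/\epsilon}$. It is exponentially small by Lemmas~\ref{lem:YT}(c) and~\ref{lem:signs}(b).

\emph{The arc $\Gamma\cap\DD_1$.} Since $\eta_+\eta_-=1$, we have
\[
\frac{\Id+\eta_+\sigma_1}{1-\eta_+^2}=\frac{\Id+\eta_-\sigma_1}{1-\eta_-^2}(-\eta_-\sigma_1).
\]
Also $\eta_-\ee^{(L_+-L_-)/(2\epsilon)}=\ii$, so $(\mathbf{J}\mathbf{K})_+=(\mathbf{J}\mathbf{K})_-(-\ii\sigma_1)$. Here $\chi_++\chi_-=2\ii\epsilon\nu$, and therefore $\mathbf{O}$ has exactly the jump of $\mathbf{Y}$.

\emph{The arcs $\ell_\pm$ and the circle $\partial\DD_1$.} With suitable orientations, the jump matrix is $\ee^{-\chi\sigma_3/(2\epsilon)}\mathbf{X}\ee^{\chi\sigma_3/(2\epsilon)}$, where
\[
\mathbf{X}=\begin{cases}
(\Id+\eta_\pm\sigma_\pm)Y_N^{\mp\sigma_3/2}&\text{on }\ell_\pm,\\
T_N^{\pm\sigma_3/2}(\Id+\eta_\pm\sigma_\mp)&\text{on }\partial\DD_1\cap\Lambda_\pm,\\
(\Id+\eta_\pm\sigma_1)(1-\eta_\pm^2)^{-1/2}&\text{on the rest of }\partial\DD_1.
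\end{cases}
\]
The conjugation turns $\eta_\pm\sigma_\pm$ into $\mp\ii\ee^{\mp\phi/\epsilon}\sigma_\pm$, and $\eta_\pm\sigma_\mp$ into $\mp\ii\ee^{\pm(\chi+\ii\theta_0)/\epsilon}\sigma_\mp$. By Lemma~\ref{lem:signs}(a)--(c), these coefficients are exponentially small on the arcs where they occur. In the last line both occur, so their product $\eta_\pm^2$ is exponentially small too. The factors involving $Y_N$ and $T_N$ are $\Id+\bO(\epsilon)$ by Lemma~\ref{lem:YT}.

\emph{The segment $\mathbb{R}\cap\DD_1$.} The lower boundary value of $\mathbf{O}$ is obtained from the upper one by $\mathbf{O}\mapsto\sigma_2\mathbf{O}^*\sigma_2$. This operation fixes $\mathbf{J}$ and the unitary matrix $\ee^{\chi\sigma_3/(2\epsilon)}$, and in $\mathbf{K}$ it replaces $\eta_\pm$ by $-\eta_\pm^*$. By \eqref{eq:BS},
\[
\eta_\pm=\mp\ii(-1)^N\exp\bigl((-|\Psi'(0)\lambda|+\bO(\lambda^2))/\epsilon\bigr).
\]
Hence $|\eta_\pm|\le1$ and, for some $c>0$, $\eta_\pm+\eta_\pm^*=\bO(\epsilon^{-1}\lambda^2\ee^{-c|\lambda|/\epsilon})=\bO(\epsilon)$. Since $\mathbf{K}$ has unit determinant and is an analytic function of $\eta_\pm$ near $[-\ii,\ii]$, the jump matrix is $\Id+\bO(\epsilon)$.
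\end{proof}

\section{Proof of Theorem~\ref{thm:away}}
\label{sec:away}

Let $d$ be the smaller of $1$ and the distance from $\tau$ to the poles of $y$. Put
\begin{equation}
\kappa:=\epsilon^{1/5}h(\tau)=\bO(\epsilon^{1/5}/d),\qquad\zeta:=\frac{4k}{M\kappa}-Z(S).
\label{eq:zeta}
\end{equation}
Both theorems will be deduced from the following statement, in which the ratio is understood to be $1$ if $\kappa=0$.

\begin{proposition}
\label{prop:main}
For each bounded set of values of $\tau$ there is a constant $c_*>0$ such that, uniformly for $d\ge c_*\epsilon^{1/5}$,
\begin{equation}
\ee^{\ii u_N/2}=\ee^{\ii v/2}\,\frac{\Delta(\zeta,S)^*}{\Delta(\zeta,S)}+\bO(\epsilon^{2/5}/d).
\label{eq:main}
\end{equation}
\end{proposition}

\subsection{The Painlev\'e-I model}
\label{sec:PI}

We quote the following from isomonodromy theory \cite{FIKN,Kapaev}. There is a matrix $\mathbf{P}(\xi;\tau)$ of determinant $-1$, entire in $\xi$ and single-valued and analytic in $\tau$ off the poles of $y$, such that
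\begin{equation}
\mathbf{P}_\tau=\begin{bmatrix}-h&\xi+y-h^2\\1&h\end{bmatrix}\mathbf{P}.
\label{eq:P-tau}
\end{equation}
Let $\vartheta:=\frac45\xi^{5/2}+\tau\xi^{1/2}$, and define $\mathbf{N}$ in each of three overlapping sectors by
\begin{equation}
\mathbf{P}\mathbf{S}=\mathbf{N}\xi^{\sigma_3/4}\mathbf{M}\ee^{\vartheta\sigma_3},\qquad
\mathbf{S}:=\begin{cases}\Id-\ii\sigma_+,&-\frac15\pi<\arg\xi<\frac35\pi,\\ \Id,&\frac15\pi<\arg\xi<\frac95\pi,\\ \Id+\ii\sigma_-,&\frac75\pi<\arg\xi<\frac{11}5\pi.\end{cases}
\label{eq:P-sectors}
\end{equation}
Then as $\xi\to\infty$ in closed subsectors, locally uniformly for $\tau$ off the poles,
\begin{equation}
\mathbf{N}=\Id+\mathbf{N}_1(\tau)\xi^{-1}+\bO(\xi^{-2}),\qquad(\mathbf{N}_1)_{21}=h.
\label{eq:N}
\end{equation}
In the notation of \cite[Section 2]{Kapaev}, the Hamiltonian is $\mathcal{H}=-h$, and $\mathbf{P}$ is $\Id-h\sigma_+$ times the canonical solution $\Psi_2$. The matrices $\mathbf{S}$ encode Kapaev's result that the real tritronqu\'ee solution has Stokes multipliers $s_2=s_3=0$ and $s_0=s_1=s_4=\ii$; see also \cite[Section 2]{Masoero}.

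We need to know how \eqref{eq:N} deteriorates near a pole.

\begin{lemma}
\label{lem:pole}
For bounded $\tau$ we have $\mathbf{N}_1=\bO(d^{-1})$, and the remainder in \eqref{eq:N} is $\bO(d^{-1}\xi^{-2})$.
\end{lemma}

\begin{proof}
Let $\tau_\mathrm{p}$ be a pole. Since $h=-(\tau-\tau_\mathrm{p})^{-1}+\bO(1)$ and $y=h'$, the double poles in $y-h^2$ cancel. The coefficient in \eqref{eq:P-tau} therefore has a simple pole, whose residue is triangular with eigenvalues $\pm1$. In a basis diagonalizing the residue, the coefficient has norm at most $|\tau-\tau_\mathrm{p}|^{-1}+\bO(1)$ for fixed $\xi$. Gronwall's inequality along radii gives $\mathbf{P}=\bO(|\tau-\tau_\mathrm{p}|^{-1})$.

Thus $(\tau-\tau_\mathrm{p})\xi(\mathbf{N}-\Id)$ is analytic in $\tau$ on a small closed disk about $\tau_\mathrm{p}$. On the boundary circle it converges as $\xi\to\infty$, at the rate $\bO(\xi^{-1})$, to $(\tau-\tau_\mathrm{p})\mathbf{N}_1$. By the maximum principle it converges at the same rate in the whole disk, and the limit is analytic.
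\end{proof}

\subsection{Inner parametrix and error analysis}
\label{sec:error}

The ratio $R/W^{1/2}$ is analytic in $\DD_0$ and positive on $\Gamma$. By \eqref{eq:ED}, its square at $z_0$ is $|2ED|/|W'|=a^2$. Hence
\begin{equation}
(R/W^{1/2})(z_0)=-a.
\label{eq:a}
\end{equation}
From \eqref{eq:W}, \eqref{eq:chi}, and Lemma~\ref{lem:F} we obtain
\[
\tfrac12(\ii\epsilon\nu-\phi)=\tfrac45W^{5/2}+s(z)W^{1/2},\qquad s(z):=-\ii\frac{R}{W^{1/2}}\bigl(x+(t-t_\gc)f\bigr).
\]
The function $s$ is analytic and $\bO(\epsilon^{4/5})$ on $\overline{\DD_0}$, and $s(z_0)=\ii ax+b(t-t_\gc)=\epsilon^{4/5}\tau$. We absorb its dependence on $z$ by one step of Newton's method:
\begin{equation}
\widetilde W:=W+\frac{s(z)-s(z_0)}{2W},\qquad\xi:=\epsilon^{-2/5}\widetilde W.
\label{eq:Wtilde}
\end{equation}
Then $\widetilde W$ is analytic on $\overline{\DD_0}$ and $\widetilde W-W=\bO(\epsilon^{4/5})$. On $\partial\DD_0$ we take $\arg\widetilde W$ close to $\arg W$, and Taylor's formula gives
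\begin{equation}
\epsilon\vartheta=\tfrac45\widetilde W^{5/2}+s(z_0)\widetilde W^{1/2}=\tfrac12(\ii\epsilon\nu-\phi)+\bO(\epsilon^{8/5}).
\label{eq:match}
\end{equation}

Next, let $\widehat{\mathbf{G}}$ solve $\widehat{\mathbf{G}}_S=-\ii(\mathbf{B}-f\mathbf{A})\widehat{\mathbf{G}}$ with $\widehat{\mathbf{G}}(z;0)=\Id$. It is analytic in $\DD_0$ and has unit determinant. Since $\nu=2SF(z_0)$ and $\mathbf{A}\mathbf{Y}=R\mathbf{Y}\sigma_3$, equation \eqref{eq:Y-ODE} gives $\mathbf{Y}\ee^{-\ii\nu\sigma_3/2}=\widehat{\mathbf{G}}\mu^{\sigma_1}$. The scalar $\mu W^{-1/4}$ is analytic and nonzero in $\DD_0$. Hence
\begin{equation}
\mathbf{C}:=\mathbf{Y}\ee^{-\ii\nu\sigma_3/2}\mathbf{M}W^{-\sigma_3/4}=\widehat{\mathbf{G}}\mathbf{M}(\mu W^{-1/4})^{\sigma_3}
\label{eq:C}
\end{equation}
is analytic in $\DD_0$. By Lemma~\ref{lem:Y}, $\mathbf{C}$ and $\mathbf{C}^{-1}$ are uniformly bounded on $\partial\DD_0$.

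The \emph{error} is the symmetric function defined in $\CC_{++}$ by
\[
\mathbf{E}:=\begin{cases}
\mathbf{O}\mathbf{Y}^{-1},&z\notin\DD_0,\\
\mathbf{J}\ee^{\ii\theta_0\sigma_3/(2\epsilon)}\mathbf{P}(\xi;\tau)^{-1}\epsilon^{-\sigma_3/10}\mathbf{C}^{-1},&z\in\DD_0.
\end{cases}
\]
Every factor in the second line is analytic in $\DD_0$. So $\mathbf{E}$ is bounded, $\mathbf{E}(\infty)=\Id$, and by Proposition~\ref{prop:O} its jump matrix $\mathbf{V}$ is $\Id+\bO(\epsilon)$ except on $\partial\DD_0$ and its reflections.

On $\partial\DD_0$ we write $\mathbf{E}_{\mathrm{outside}}=\mathbf{E}_{\mathrm{inside}}\mathbf{V}$. This circle meets $\Lambda_+$, the exterior of the lenses, and $\Lambda_-$ where $\arg W$ lies in $(0,\frac25\pi)$, $(\frac25\pi,\frac85\pi)$, and $(\frac85\pi,2\pi)$, respectively. On these three arcs \eqref{eq:K} gives
\[
\ee^{-\ii\theta_0\sigma_3/(2\epsilon)}\mathbf{K}\ee^{\ii\theta_0\sigma_3/(2\epsilon)}=\mathbf{S}Y_N^{n\sigma_3/2},\qquad n=-1,0,1,
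\]
with the three matrices $\mathbf{S}$ of \eqref{eq:P-sectors} in order. Therefore
\[
\mathbf{V}=\mathbf{C}\,\epsilon^{\sigma_3/10}\mathbf{N}\epsilon^{-\sigma_3/10}\left\{\widetilde W^{\sigma_3/4}\mathbf{M}\,\ee^{(\vartheta+\phi/(2\epsilon)-\ii\nu/2)\sigma_3}Y_N^{n\sigma_3/2}\,\mathbf{M}W^{-\sigma_3/4}\right\}\mathbf{C}^{-1}.
\]
The factor in braces is $\Id+\bO(\epsilon^{3/5})$, by \eqref{eq:match} and Lemma~\ref{lem:YT}(a). The conjugation by $\epsilon^{\sigma_3/10}$ multiplies the $(2,1)$ entry of $\mathbf{N}$ by $\epsilon^{-1/5}$ and does not enlarge the others. By Lemma~\ref{lem:pole},
\begin{equation}
\mathbf{V}=\dot{\mathbf{V}}+\bO(\epsilon^{2/5}/d),\qquad\dot{\mathbf{V}}:=\Id+\frac{\kappa}{W}\mathbf{C}\sigma_-\mathbf{C}^{-1}\quad\text{on }\partial\DD_0.
\label{eq:V}
\end{equation}
Extend $\dot{\mathbf{V}}$ by symmetry to the three reflected circles, and by $\Id$ to the rest of the contour. Then \eqref{eq:V} holds on the whole contour.

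We now use the small-norm theorem (see, for example, \cite{FIKN}). On a fixed finite union of bounded smooth arcs meeting at nonzero angles, a Riemann--Hilbert problem normalized to $\Id$ at infinity has a unique $L^2$ solution whenever its jump matrix lies in a sufficiently small $L^\infty$ ball about $\Id$. The solution is given by a Neumann series, so its value at a point off the contour is a Lipschitz function on that ball.

If $d\ge c_*\epsilon^{1/5}$ with $c_*$ large and $\epsilon$ small, then both $\mathbf{V}$ and $\dot{\mathbf{V}}$ lie in the ball. Let $\dot{\mathbf{E}}$ be the solution with jump $\dot{\mathbf{V}}$; it is symmetric by uniqueness. Since $\mathbf{H}(0)=\mathbf{E}(0)\mathbf{Y}(0)$, we obtain from \eqref{eq:uN}
\begin{equation}
\ee^{-\ii(u_N-v)\sigma_2/2}=\mathbf{E}(0)=\dot{\mathbf{E}}(0)+\bO(\epsilon^{2/5}/d).
\label{eq:E0}
\end{equation}

\subsection{Explicit calculation of $\dot{\mathbf{E}}(0)$}

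We may assume that $\kappa\ne0$. Let $\mathbf{e}:=2^{-1/2}\widehat{\mathbf{G}}[1,-1]^\top$ be the second column of $\widehat{\mathbf{G}}\mathbf{M}$. From \eqref{eq:C} and $\mu^2=(E-\ii k/2)/R$, and then from \eqref{eq:ED}, \eqref{eq:a}, and $M=-4a/k'$, we get
\begin{equation}
\dot{\mathbf{V}}=\Id+\frac{\kappa R}{W^{1/2}(E-\ii k/2)}\,\mathbf{e}\mathbf{e}^\perp=\Id+\left(\frac{M\kappa}{2}\,\frac{z_0}{z-z_0}+\text{analytic}\right)\mathbf{e}\mathbf{e}^\perp.
\label{eq:Vdot}
\end{equation}

\begin{lemma}
\label{lem:e}
At $z=z_0$ we have $\mathbf{e}\mathbf{e}^\perp=\mathbf{A}/(\ii k)$ and $z_0\,\mathbf{e}^\perp\mathbf{e}_z=Z(S)/(2k)$.
\end{lemma}

\begin{proof}
Let $\widehat{\mathbf{B}}:=\mathbf{B}-f\mathbf{A}$. This matrix is traceless, so $\mathbf{e}_S=-\ii\widehat{\mathbf{B}}\mathbf{e}$ implies $\mathbf{e}^\perp_S=\ii\mathbf{e}^\perp\widehat{\mathbf{B}}$. Both sides of the first identity therefore solve $\mathbf{X}_S=-\ii[\widehat{\mathbf{B}},\mathbf{X}]$, and both equal $\frac12(\sigma_3+\ii\sigma_2)$ at $S=0$.

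Both sides of the second identity vanish at $S=0$. By the first identity,
\[
\partial_S(z_0\mathbf{e}^\perp\mathbf{e}_z)=-\ii z_0\mathbf{e}^\perp\widehat{\mathbf{B}}_z\mathbf{e}=-k^{-1}\tr(\mathbf{A}\,z_0\widehat{\mathbf{B}}_z).
\]
At $z_0$ we have $\mathbf{A}^2=\mathbf{0}$, so the term containing $f_z$ drops out. Since $z\mathbf{B}_z=\mathbf{A}-\frac14v'\sigma_2$, we have $\tr(\mathbf{A}\,z_0\mathbf{B}_z)=-\frac18v'^2=-\frac12m\,\cn^2$. Also $\tr(\mathbf{A}\,z_0\mathbf{A}_z)=z_0(R^2)_z=\frac12\ii kk'$ and $f=\ii\rho$. The derivative is thus
\[
\frac{m\,\cn^2-kk'\rho}{2k}=\frac{\dn^2-\EE/\KK}{2k}=\frac{Z'(S)}{2k}.\qedhere
\]
\end{proof}

The restriction of $\dot{\mathbf{E}}$ to the exterior of the four disks continues to a symmetric rational function $\mathbf{D}$, which equals $\dot{\mathbf{E}}\dot{\mathbf{V}}$ in $\DD_0$. By \eqref{eq:Vdot}, the principal part of $\mathbf{D}$ at $z_0$ is
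\[
\frac{z_0}{z-z_0}\,\mathbf{p}\,\mathbf{e}(z_0)^\perp,\qquad\mathbf{p}:=\tfrac12M\kappa\,\dot{\mathbf{E}}(z_0)\mathbf{e}(z_0).
\]
Since $\mathbf{e}^\perp\mathbf{e}=0$, we have $\dot{\mathbf{E}}\mathbf{e}=\mathbf{D}\mathbf{e}$ in $\DD_0$. Let $z\to z_0$ in this identity, and write $\mathbf{D}_{\mathrm{reg}}(z_0)$ for the constant term of the Laurent series. Lemma~\ref{lem:e} and \eqref{eq:zeta} give
\begin{equation}
\zeta\mathbf{p}=2k\,\mathbf{D}_{\mathrm{reg}}(z_0)\,\mathbf{e}(z_0).
\label{eq:p}
\end{equation}
By symmetry, the same relations hold at $z_1:=-z_0^*$, with $\mathbf{p}$, $\mathbf{e}(z_0)$, and $\zeta$ replaced by their conjugates.

To solve these equations, we give each vector $\mathbf{e}$ the new coordinates $e_\pm:=e_1\pm\ii e_2$. Then $\sigma_2$ becomes $-\sigma_3$, the row $\mathbf{e}^\perp$ becomes $\frac12\ii[-e_-,e_+]$, and
\[
4\mathbf{A}\quad\text{becomes}\quad\begin{bmatrix}-v'&z-z^{-1}\ee^{\ii v}\\z-z^{-1}\ee^{-\ii v}&v'\end{bmatrix}.
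\]
From now on $e_\pm$ are the coordinates of $\mathbf{e}(z_0)$. In the first identity of Lemma~\ref{lem:e}, we compare the diagonal entries and the moduli of the off-diagonal entries. Since $|v|\le\theta$, this gives
\begin{equation}
e_+e_-=\cn,\qquad2\ii k|e_\pm|^2=2\ii\sin\tfrac12(\theta\mp v)=z_0\ee^{\mp\ii v/2}-z_0^*\ee^{\pm\ii v/2}.
\label{eq:squares}
\end{equation}
In particular,
\begin{equation}
2\ii k\left(z_0|e_-|^2-z_1|e_+|^2\right)=(z_0^2-z_1^2)\ee^{\ii v/2}.
\label{eq:cross}
\end{equation}

The vectors attached to $z_0$ and $z_1$ have coordinates $(e_0^+,e_0^-):=(e_+,e_-)$ and $(e_1^+,e_1^-):=(e_-^*,e_+^*)$. The diagonal entries of $\mathbf{D}$ are now even in $z$, and the other entries are odd. So, for some numbers $p_0$ and $p_1$, the first row of $\mathbf{D}$ is
\[
D_{11}=1-\ii\sum_{j=0}^1p_je_j^-\frac{z_j^2}{z^2-z_j^2},\qquad D_{12}=\ii\sum_{j=0}^1p_je_j^+\frac{z_jz}{z^2-z_j^2}.
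\]
Consider the first component of the right-hand side of \eqref{eq:p}. The constant $1$ contributes $2ke_0^+$. The terms with $j=0$ contribute $\ii k\,\cn\,p_0$ by \eqref{eq:squares}, and those with $j=1$ contribute $z_1\ee^{\ii v/2}p_1$ by \eqref{eq:cross}. The calculation at $z_1$ is the same with the indices exchanged. Thus
\[
\mathbf{X}\begin{bmatrix}p_0\\p_1\end{bmatrix}=2k\begin{bmatrix}e_0^+\\e_1^+\end{bmatrix},\qquad
\mathbf{X}:=\begin{bmatrix}\zeta-\ii k\,\cn&z_0^*\ee^{\ii v/2}\\-z_0\ee^{\ii v/2}&\zeta^*-\ii k\,\cn\end{bmatrix}.
\]
Here $\det\mathbf{X}=\Delta(\zeta,S)$, which is nonzero by Lemma~\ref{lem:defect}. By \eqref{eq:squares},
\[
\mathbf{X}+2\ii k\begin{bmatrix}e_0^+\\e_1^+\end{bmatrix}[e_0^-,e_1^-]=\begin{bmatrix}\zeta+\ii k\,\cn&z_0\ee^{-\ii v/2}\\-z_0^*\ee^{-\ii v/2}&\zeta^*+\ii k\,\cn\end{bmatrix},
\]
and this matrix has determinant $\Delta^*$. The formula for the determinant of a rank-one perturbation now gives
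\[
D_{11}(0)=1+\ii(p_0e_0^-+p_1e_1^-)=\Delta^*/\Delta.
\]
In the new coordinates, the $(1,1)$ entry of \eqref{eq:E0} reads $\ee^{\ii(u_N-v)/2}=D_{11}(0)+\bO(\epsilon^{2/5}/d)$. This proves Proposition~\ref{prop:main}.

\subsection{The first correction}

If $\tau$ and $y(\tau)$ are bounded, then $d$ is bounded below and $\kappa=\bO(\epsilon^{1/5})$. Hence $1/\zeta=M\kappa/(4k)+\bO(\epsilon^{2/5})$, and by \eqref{eq:Delta},
\[
\frac{\Delta^*}{\Delta}=1+4\ii k\,\cn\,\re\{1/\zeta\}+\bO(|\zeta|^{-2})=1+\ii M\,\cn\,\re\kappa+\bO(\epsilon^{2/5}).
\]
Substituting this into \eqref{eq:main} proves Theorem~\ref{thm:away}.\qed

\section{Proof of Theorem~\ref{thm:near}}
\label{sec:near}

At $(x,t)=(x_\mathrm{p}+\epsilon X,t_\mathrm{p}+\epsilon T)$ we have $S=S_\mathrm{p}+T$ and $\tau=\tau_\mathrm{p}+\epsilon^{1/5}(\ii aX+bT)$. Recall that $h$ has residue $-1$ at $\tau_\mathrm{p}$, and note that $4k/M=-kk'/a$. For bounded $(X,T)$, \eqref{eq:zeta} therefore gives
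\begin{equation}
\zeta=kk'(\ii X-\rho T)-Z(S)+\bO(\epsilon^{1/5}).
\label{eq:zeta-near}
\end{equation}

Introduce the characteristic coordinates $X_\pm:=T\pm X$, and let $\mathcal{S}$ be the square $|X_+|,|X_-|\le A$. Take $c_*$ from Proposition~\ref{prop:main} for the set $|\tau-\tau_\mathrm{p}|\le1$. Fix $A$ so large that $\mathcal{S}$ contains the given bounded set of points $(X,T)$, and that $|\ii aX+bT|\ge c_*$ on $\partial\mathcal{S}$. For small $\epsilon$, Proposition~\ref{prop:main} then applies on $\partial\mathcal{S}$, with error $\bO(\epsilon^{1/5})$. By Lemma~\ref{lem:defect}, the function $\Delta^*/\Delta$ is smooth, and it is periodic in $S$. So \eqref{eq:zeta-near} shows that \eqref{eq:near} holds on $\partial\mathcal{S}$.

Since $\partial\mathcal{S}$ is connected, we can choose the smooth representative of $u_N$ modulo $4\pi$ so that $\psi:=u_N-U(\cdot,\cdot;S_\mathrm{p})$ is $\bO(\epsilon^{1/5})$ on $\partial\mathcal{S}$. As functions of $(X,T)$, both $u_N$ and $U$ solve the unscaled sine-Gordon equation. Hence
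\[
4|\partial_{X_+}\partial_{X_-}\psi|=|\sin u_N-\sin U|\le|\psi|.
\]
Integrate over the rectangle $[-A,X_+]\times[-A,X_-]$, three of whose corners lie on $\partial\mathcal{S}$. For $\overline\psi(X_+):=\max_{|X_-|\le A}|\psi|$ we obtain
\[
\overline\psi(X_+)\le3\max_{\partial\mathcal{S}}|\psi|+\frac A2\int_{-A}^{X_+}\overline\psi(s)\,\dd s.
\]
By Gronwall's inequality, $\max_{\mathcal{S}}|\psi|\le3\ee^{A^2}\max_{\partial\mathcal{S}}|\psi|=\bO(\epsilon^{1/5})$. This proves Theorem~\ref{thm:near}.\qed

\begin{remark}
Proposition~\ref{prop:main}, Theorem~\ref{thm:near}, and \eqref{eq:zeta-near} together show that \eqref{eq:main} holds for all bounded $\tau$, with error $\bO\bigl(\epsilon^{2/5}/(d+\epsilon^{1/5})\bigr)$. This one formula contains both theorems. It also covers the range $\epsilon^{1/5}\ll d\ll1$, to which neither of them applies.
\end{remark}

\appendix

\section{Proof of Lemma~\ref{lem:defect}}
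\label{app:defect}

Suppose that $\im\Delta=0$. By \eqref{eq:Delta} we have $\cn\,\re\zeta=-\sn\,\dn$, and so
\[
\cn^2\re\Delta\ge\sn^2\dn^2+\cn^2(\dn^2-m)=\dn^2-m\,\cn^2=1-m>0.
\]
This proves the first claim, and it shows that $U$ is smooth.

Now let $\zeta=kk'(\ii X-\rho T)-Z(S)$ with $S=S_0+T$. Put
\[
c:=\cos\theta,\qquad w:=\ee^{\ii v},\qquad p:=\re\zeta+\tfrac12\ii v',\qquad J:=\im\Delta.
\]
Then $\Delta=p^2+\frac14(1-c^2)X^2+w$, and $\partial_T\re\zeta=-m\,\cn^2=-\frac14v'^2$. From \eqref{eq:v} we find
\[
p_T=\tfrac12(c-w),\qquad v'^2w=(c-w)^2+1-c^2,\qquad J=v'p+\ii(c-w).
\]
Hence $\Delta_T=p(c-w)+\ii v'w$ and $\Delta_X^2=(1-c^2)(\Delta-p^2-w)$. With $\Box:=\partial_T^2-\partial_X^2$, it follows that
\[
\Box\Delta=-(1-c^2)-\ii wJ,\qquad\Delta_T^2-\Delta_X^2=-(1-c^2)\Delta+wJ^2.
\]
Therefore
\[
4\,\Box\log\Delta=\frac{-4\ii wJ(\Delta-\ii J)}{\Delta^2}=w\,\frac{\Delta^{*2}-\Delta^2}{\Delta^2}=\ee^{\ii U}-\ee^{\ii v}.
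\]
The imaginary part of this identity is $\Box(v-U)=\sin U-\sin v$. Since $\Box v=-\sin v$, we conclude that $\Box U=-\sin U$.\qed

\end{document}
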